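\documentclass[12pt, reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=3.2cm, right=3.2cm]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\title{On exact and economic additive complements of lacunary sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A=\{a_1<a_2<\cdots\}$ be a set of positive integers with counting function $A(x)$. We prove that, if $a_{n+1}/a_n\to\infty$, then $A$ has an exact additive complement, that is, a set $B$ such that $A+B$ is cofinite and $A(x)B(x)\sim x$. This removes the factor $n$ from Ruzsa's condition $a_{n+1}/(na_n)\to\infty$. We also prove that every lacunary set has an additive complement with $A(x)B(x)=O(x)$, which Erd\H{o}s asked and Ruzsa proved for the powers of $2$. More precisely, if $a_{n+D}\ge 2a_n$ for all large $n$, then one can achieve $\limsup_x A(x)B(x)/x\le \log D+O(\log\log D)$, and the term $\log D$ is best possible.
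\end{abstract}

\maketitle
\thispagestyle{empty}

\section{Introduction and Main results}

For a subset $S$ of the positive integers $\mathbb{N}^+$, write $S(x):=|S\cap[1,x]|$. A set $B\subseteq\mathbb{N}^+$ is an \emph{additive complement} of $A\subseteq\mathbb{N}^+$ if
$$
A+B:=\{a+b: a\in A,\ b\in B\}
$$
contains all large integers. In this case, counting pairs gives
\begin{equation}\label{eq:trivial}
A(x)B(x)\ge x-O(1).
\end{equation}
The complement is called \emph{exact} if $A(x)B(x)\sim x$, and \emph{economic} if $A(x)B(x)=O(x)$, as $x\to\infty$. An infinite set $A=\{a_1<a_2<\cdots\}$ is \emph{lacunary} if $\liminf_n a_{n+1}/a_n>1$.

For a lacunary set, the general construction of Lorentz \cite{Lorentz} gives a complement with $A(x)B(x)\ll x\log A(x)$; see also \cite{Erdos}. The first pair of infinite exact complements was found by Danzer \cite{Danzer}, who took $a_n=(n!)^2+1$. By a theorem of Narkiewicz \cite{Nark}, one member of such a pair always has counting function $x^{o(1)}$. For further properties of exact complements, see \cite{FangSandor, Ruzsa17, SarSze}.

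We are concerned with the problem of deciding which thin sets have an exact, or at least an economic, complement. Answering a question of Erd\H{o}s, Ruzsa \cite{Ruzsa72} found an economic complement of the powers of $2$. He later showed that the powers of any integer $a\ge 2$ have an exact one \cite{Ruzsa96, Ruzsa01}. For sets with no arithmetic structure, he proved the following in \cite{Ruzsa01}.

\begin{thm}\label{thm:ruzsa}
Every set $A=\{a_1<a_2<\cdots\}\subseteq\mathbb{N}^+$ with $a_{n+1}/(na_n)\to\infty$ has an exact complement.
\end{thm}

As far as we know, this has remained the best growth criterion, cf.\ \cite{FangSandor, KissSandor}. It leaves two questions open. Is the factor $n$ needed? And does the question of Erd\H{o}s have a positive answer for \emph{every} lacunary set? We answer both, in Theorem \ref{thm:exact} and Corollary \ref{cor:lacunary}.

The answers rest on a result about finite sets. Given a nonempty finite set $F\subseteq\mathbb{N}^+$, let $\tau(F,T)$ be the least number of integer translates of $F$ which cover $\{1,\ldots,T\}$. As in \cite[Section 5]{BJR}, the \emph{covering density} and the \emph{covering multiplicity} of $F$ are
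$$
\tau(F):=\lim_{T\to\infty}\frac{\tau(F,T)}{T}
\quad\text{and}\quad
\kappa(F):=|F|\,\tau(F),
$$
where the limit exists by subadditivity. Clearly $\kappa(F)\ge 1$. Newman \cite{Newman} proved that
\begin{equation}\label{eq:newman}
\sup_{|F|=n}\kappa(F)=(1+o(1))\log n
\qquad\text{as }n\to\infty.
\end{equation}
We show that a gap condition removes the dependence on $n$.

\begin{thm}\label{thm:finite}
There is an absolute constant $c$ such that the following hold for every $F=\{a_1<\cdots<a_n\}\subseteq\mathbb{N}^+$.
\begin{enumerate}[label={\rm (\roman{*})}]
\item\label{item:q} If $q\ge 2$, $a_{i+1}\ge qa_i$ for all $i<n$, and $n$ is large enough in terms of $q$, then
$$
\kappa(F)\le 1+cq^{-1/4}.
$$
\item\label{item:D} If $D\ge 3$ is an integer, $a_{i+D}\ge 2a_i$ for all $i\le n-D$, and $n$ is large enough in terms of $D$, then
$$
\kappa(F)\le \log D+2\log\log D+c.
$$
\end{enumerate}
\end{thm}

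From item \ref{item:q} we deduce that the factor $n$ in Theorem \ref{thm:ruzsa} can be dropped.

\begin{thm}\label{thm:exact}
Every set $A=\{a_1<a_2<\cdots\}\subseteq\mathbb{N}^+$ with
$$
\lim_{n\to\infty}\frac{a_{n+1}}{a_n}=\infty
$$
has an exact complement.
\end{thm}

It is enough that the limit holds along a set $I$ of indices of asymptotic density $1$. Indeed, Theorem \ref{thm:exact} then applies to $A':=\{a_n:n\in I\}$, and $A'(x)\sim A(x)$.

\begin{example}
The sequences $n!$, $n!+n$, $n^n$, and $\lfloor(\log n)^n\rfloor$ (with $n\ge 3$) all have exact complements. None of them satisfies the hypothesis of Theorem \ref{thm:ruzsa}.
\end{example}

Item \ref{item:D} covers all sets with boundedly many elements in each dyadic interval.

\begin{thm}\label{thm:economic}
Let $D\ge 3$ be an integer, and let $A=\{a_1<a_2<\cdots\}\subseteq\mathbb{N}^+$ satisfy $a_{n+D}\ge 2a_n$ for all large $n$. Then $A$ has an additive complement $B$ with
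$$
\limsup_{x\to\infty}\frac{A(x)B(x)}{x}\le \log D+2\log\log D+c,
$$
where $c$ is an absolute constant.
\end{thm}

A finite union of lacunary sets satisfies this hypothesis for some $D$. Hence the second question has a positive answer.

\begin{cor}\label{cor:lacunary}
Every lacunary set, and more generally every finite union of lacunary sets, has an economic complement.
\end{cor}

For instance, for each real $\lambda>1$ there is a set $B$ with $B(x)\ll_\lambda x/\log x$ such that every large integer has the form $\lfloor\lambda^n\rfloor+b$ with $n\in\mathbb{N}^+$ and $b\in B$.

In the opposite direction, Newman's estimate \eqref{eq:newman} implies that Theorem \ref{thm:economic} is asymptotically sharp. It also implies that $a_{n+1}$ cannot be replaced in Theorem \ref{thm:exact} by $a_{n+D}$ for a large fixed $D$.

\begin{thm}\label{thm:sharp}
For each $\varepsilon>0$ and each large enough integer $D$, there is a set $A=\{a_1<a_2<\cdots\}\subseteq\mathbb{N}^+$ such that $a_{n+D}/a_n\to\infty$ and
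$$
\liminf_{x\to\infty}\frac{A(x)B(x)}{x}\ge(1-\varepsilon)\log D
$$
for every additive complement $B$ of $A$.
\end{thm}

We do not know whether every lacunary set has an \emph{exact} complement.

As Ruzsa remarks in \cite[Section 4]{Ruzsa17}, the earlier constructions of exact complements combine complete residue systems with multiples of the moduli. Ours works instead on the circle $\mathbb{T}:=\mathbb{R}/\mathbb{Z}$. If the points $\theta a$, with $a\in F$, leave no gap longer than $\delta$, then a Bohr set shows that $\tau(F)\le\delta$. A random $\theta$ loses a factor $\log n$ here, cf.\ \cite{PeresYang}. To avoid this loss, we replace $x\mapsto\theta x$ by a map of the form
$$
x\mapsto \theta x+\sum_j\frac{\lfloor\psi_jx\rfloor}{W_j}.
$$
An element $a$ preceded by a large enough gap can then be rotated by any multiple of $1/W_j$, while all the other points stay fixed. Most elements get a small $W_j$, and thinner and thinner subsequences get larger ones. Each level fills most of the holes left by the previous levels.

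\section{Proof of Theorem \ref{thm:finite}}

The first lemma justifies the rotations just described. Its proof begins with the classical nested interval argument for lacunary sequences.

\begin{lem}\label{lem:rotation}
Let $F_0,\ldots,F_s\subseteq\mathbb{N}^+$ be nonempty finite sets with $\max F_{j-1}<\min F_j$ for $1\le j\le s$, and let $F'$ be their union. For $0\le j\le s$, let $W_j\in\mathbb{N}^+$ and $\varepsilon_j\in(0,1]$. Suppose that, for each $j$ with $W_j>1$,
\begin{equation}\label{eq:gap}
a\ge\frac{2W_j}{\varepsilon_j}\,b
\qquad\text{whenever }a\in F_j\cup\cdots\cup F_s,\ b\in F',\text{ and }b<a.
\end{equation}
Suppose also that there are $\theta\in\mathbb{R}$, $\delta\in(0,1]$, and integers $t(a)$ such that the arcs
$$
\theta a+\frac{t(a)}{W_j}+[0,\delta]
\qquad(0\le j\le s,\ a\in F_j)
$$
cover $\mathbb{T}$. Then $\tau(F')\le\delta\prod_{j=0}^s(1+\varepsilon_j)$.
\end{lem}

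\begin{proof}
We first find, for each $j$, a real $\psi_j$ and integers $t_j(a)$ such that, for all $a\in F'$,
\begin{equation}\label{eq:interpolation}
0\le\psi_ja-t_j(a)\le\varepsilon_j
\quad\text{and}\quad
t_j(a)\equiv t(a)\mathbf{1}_{F_j}(a)\pmod{W_j}.
\end{equation}
If $W_j=1$, take $\psi_j=0$ and $t_j(a)=0$. Otherwise, let $b_1<\cdots<b_r$ be the elements of $F_j\cup\cdots\cup F_s$. The values of $\psi_j$ which are admissible for $a=b_i$ form closed intervals of length $\varepsilon_j/b_i$, repeated with period $W_j/b_i$. Every closed interval of length $2W_j/b_i$ contains one of them, and $\varepsilon_j/b_i\ge 2W_j/b_{i+1}$ by \eqref{eq:gap}. Hence some $\psi_j\in[0,2W_j/b_1]$ is admissible for all of $b_1,\ldots,b_r$. Each remaining $a\in F'$ satisfies $0\le\psi_ja\le\varepsilon_j$, again by \eqref{eq:gap}, and for these we take $t_j(a)=0$. This proves \eqref{eq:interpolation}.

Now let $u,u_0,\ldots,u_s$ be independent and uniform on $[0,1)$. Let $X$ be the set of all $x\in\mathbb{Z}$ for which there are integers $m_0,\ldots,m_s$ with
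\begin{align}
\psi_jx+u_j-m_j&\in[-\varepsilon_j,1)\qquad\text{for all }j,\label{eq:X1}\\
\theta x+u+\sum_j\frac{m_j}{W_j}&\in[0,\delta]+\mathbb{Z}.\label{eq:X2}
\end{align}
For a fixed $x$, the expected number of tuples $(m_j)$ satisfying \eqref{eq:X1} is $\prod_j(1+\varepsilon_j)$. Given $u_0,\ldots,u_s$, each tuple satisfies \eqref{eq:X2} with probability $\delta$. Thus
\begin{equation}\label{eq:probX}
P(x\in X)\le\delta\prod_j(1+\varepsilon_j).
\end{equation}

We claim that $X+F'=\mathbb{Z}$ always. Given $y\in\mathbb{Z}$, put $n_j:=\lfloor\psi_jy+u_j\rfloor$. By the covering hypothesis and the congruences in \eqref{eq:interpolation}, there is $a\in F'$ with
$$
\theta y+u+\sum_j\frac{n_j}{W_j}\in\theta a+\sum_j\frac{t_j(a)}{W_j}+[0,\delta]+\mathbb{Z}.
$$
So $x:=y-a$ and $m_j:=n_j-t_j(a)$ satisfy \eqref{eq:X2}. They also satisfy \eqref{eq:X1}, by the inequalities in \eqref{eq:interpolation}. This proves the claim.

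It follows that $\tau(F',T)\le|X\cap(-\max F',T]|$. We conclude by taking expectations, using \eqref{eq:probX}, and letting $T\to\infty$.
\end{proof}

We prove the two items of Theorem \ref{thm:finite} together, with the following parameters.

\medskip

\textbf{Case \ref{item:q}.} We may assume $q\ge 2\cdot 101^4$, since for smaller $q$ the claim follows from item \ref{item:D} with $D=3$, after enlarging $c$. Let $L\ge 101$ be the largest odd integer with $2L^4\le q$, and set
$$
W_0:=L^3,\qquad W:=L^3,\qquad K:=1,\qquad g:=1.
$$

\textbf{Case \ref{item:D}.} Let $L:=\lceil\log D+2\log\log D\rceil+100$, and set
$$
W_0:=1,\qquad W:=D^2L^5,\qquad K:=L,\qquad g:=10DL.
$$
Since $L\le 104\log D$, we have $e^L\ge e^{100}D(\log D)^2\ge DL^2$.

\medskip

In both cases, put $\eta:=\sqrt{L/W}$. This equals $1/L$ in Case \ref{item:q} and $1/(DL^2)$ in Case \ref{item:D}, so that $g\eta\le 10/L$. For the rest of this section $n$ is large, and implied constants may depend on $q$ or $D$. Define $J:=\lfloor\frac18\log_2n\rfloor$ and
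$$
k_0:=\left\lfloor\left(1-\frac{61}{L}\right)n\right\rfloor,
\qquad
k_j:=\lceil2^{1-j}\eta n\rceil\quad(1\le j\le J),
\qquad
k_{J+1}:=\lceil n^{9/10}\rceil.
$$
Set $W_j:=4^jW$ for $1\le j\le J$, so that $W_J=O(n^{1/4})$. Let $M$ be the largest integer not exceeding $Lk_0/K$ of the form $mW_J$ with $m\equiv1\pmod L$. Then
\begin{equation}\label{eq:M}
M=\frac{Lk_0}{K}+O(n^{1/4}),
\qquad KM\le Lk_0\le Ln,
\qquad\text{and}\qquad \frac{M}{W_J}\ge L.
\end{equation}
Finally, set $W_{J+1}:=M$, and $\varepsilon_j:=2^{-j}/L$ for $0\le j\le J+1$.

\begin{lem}\label{lem:levels}
There are subsets $F_0,\ldots,F_{J+1}$ of $F$ such that $|F_j|=k_j$, $\max F_{j-1}<\min F_j$, and \eqref{eq:gap} holds with $s=J+1$.
\end{lem}

\begin{proof}
The numbers $R_j:=2W_j/\varepsilon_j$ increase with $j$. So it suffices that, when $W_j>1$, each element of $F_j$ is at least $R_j$ times the preceding selected element.

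Take $F_0:=\{a_1,\ldots,a_{k_0}\}$. In Case \ref{item:q} we have $R_0=2L^4\le q$, and in Case \ref{item:D} nothing is required of $F_0$. For $j=1,\ldots,J$ in turn, continue along $F$ in steps of $g(j+1)$ indices, until $k_j$ elements have been selected for $F_j$. Each step multiplies the current element by at least $R_j=2LW8^j$. Indeed, in Case \ref{item:q} we have $q^{j+1}\ge2L^48^j$, and in Case \ref{item:D} we have
$$
\log_2R_j=1+6\log_2L+2\log_2D+3j\le10L(j+1).
$$
Since $R_{J+1}\le n^2$, steps of $O(\log n)$ indices suffice for $F_{J+1}$.

As $\sum_{j\ge1}2^{1-j}(j+1)=6$, the last index used is at most
$$
k_0+6g\eta n+O(n^{9/10}\log n)\le\left(1-\frac1L+o(1)\right)n.
$$
Hence the procedure does not run out of elements.
\end{proof}

We now describe how the holes are counted. Put $F^\star:=F_0\cup\cdots\cup F_J$. A \emph{placement} is a map $\pi$ from a subset of $F^\star$ to $\mathbb{Z}/M\mathbb{Z}$. For $0\le j\le J$, a \emph{$j$-class} is a coset of the subgroup of order $W_j$ of $\mathbb{Z}/M\mathbb{Z}$. Given a placement $\pi$ and a $j$-class $Q$, let $N_j(Q)$ be the number of $a\in F_j$ with $\pi(a)\in Q$.

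Write $z_+:=\max\{z,0\}$. In Case \ref{item:q}, define for each $0$-class $Q$
$$
Y_0(Q):=L^2-N_0(Q)
\quad\text{and}\quad
U_0(Q):=Y_0(Q)_+.
$$
In Case \ref{item:D} the $0$-classes are singletons. We let $Y_0(\{v\})=U_0(\{v\})$ be $1$ if no element of $F_0$ is placed in $\{v-L+1,\ldots,v\}$, and $0$ otherwise. In both cases, for $1\le j\le J$ and each $j$-class $Q$, define
$$
Y_j(Q):=\sum_{Q'\subseteq Q}U_{j-1}(Q')-N_j(Q)
\quad\text{and}\quad
U_j(Q):=Y_j(Q)_+,
$$
where $Q'$ runs over $(j-1)$-classes. Let $\Delta_j(\pi)$ be the sum of $U_j(Q)$ over all $j$-classes $Q$.

Say that a placed element $a$ \emph{reaches} $Q$ if $\pi(a)+i\in Q$ for some $0\le i<K$.

\begin{lem}\label{lem:local}
Let $Q$ be a $j$-class. Adding one element to a placement lowers each of $Y_j(Q)$ and $U_j(Q)$ by $0$ or $1$, and it leaves them unchanged unless the element reaches $Q$. In particular, they depend only on the restriction of the placement to the elements which reach $Q$.
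\end{lem}

\begin{proof}
Let the new element lie in $F_h$. If $j<h$ nothing changes, and if $j=h$ the claim is clear from the definitions. Suppose $j>h$. By \eqref{eq:M}, any $K$ consecutive residues lie in distinct $j$-classes. So the element reaches at most one $(j-1)$-class inside $Q$, and the claim follows by induction on $j$.
\end{proof}

\begin{prop}\label{prop:independent}
If the values $\pi(a)$, with $a\in F^\star$, are independent and uniform, then $\mathbb{E}\Delta_j\le2^{-j}\eta n$ for all $0\le j\le J$.
\end{prop}

\begin{proof}
Fix a $j$-class $Q$. By Lemma \ref{lem:local}, resampling one value $\pi(a)$ changes $Y_j(Q)$ by at most $1$. It causes no change unless $a$ reaches $Q$ before or after the resampling, an event of probability at most $2KW_j/M$. The Efron--Stein inequality \cite[Theorem 3.1]{BLM} bounds the variance of a function of independent variables by half the sum of the mean square changes under such resamplings. Hence $\operatorname{Var}Y_j(Q)\le nKW_j/M$.

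By translation invariance, $\mathbb{E}Y_j(Q)$ is the same for all $M/W_j$ classes $Q$. If it is nonpositive, then $\mathbb{E}U_j(Q)\le(\operatorname{Var}Y_j(Q))^{1/2}$, and \eqref{eq:M} gives
\begin{equation}\label{eq:step}
\mathbb{E}\Delta_j\le\frac{M}{W_j}\sqrt{\frac{nKW_j}{M}}\le n\sqrt{\frac{L}{W_j}}.
\end{equation}

We argue by induction on $j$. In Case \ref{item:q} we have $\mathbb{E}Y_0(Q)=L^2-k_0L^3/M\le0$, so \eqref{eq:step} gives $\mathbb{E}\Delta_0\le\eta n$. In Case \ref{item:D} we have $M\le k_0$, and therefore
$$
\mathbb{E}\Delta_0=M\left(1-\frac LM\right)^{k_0}\le ne^{-L}\le\eta n.
$$
For $j\ge1$, the inductive hypothesis and the choice of $k_j$ give
$$
\mathbb{E}Y_j(Q)=\frac{W_j}{M}\left(\mathbb{E}\Delta_{j-1}-k_j\right)\le0.
$$
Since $W_j=4^jW$, the claim follows from \eqref{eq:step}.
\end{proof}

Next, we pass from independent values to a single dilation, by Lindeberg's method of replacing one variable at a time. For $\theta\in[0,1)$, let $\pi_\theta$ be the placement of $F^\star$ given by
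$$
\pi_\theta(a):=\lfloor M\theta a\rfloor\bmod M.
$$

\begin{prop}\label{prop:dilation}
There is $\theta\in[0,1)$ such that $\Delta_J(\pi_\theta)\le k_{J+1}$.
\end{prop}

\begin{proof}
Write $F^\star=\{b_1<\cdots<b_k\}$. By the gap hypothesis on $F$, there is an integer $r=O(\log n)$ such that $b_i\ge n^4b_{i-r}$ whenever $i>r$. Let $\theta$ be uniform on $[0,1)$, and put $v_i:=\pi_\theta(b_i)$. Let $w_1,\ldots,w_k$ be uniform on $\mathbb{Z}/M\mathbb{Z}$, independent of each other and of $\theta$. For $0\le i\le k$, let $H_i$ be the expected value of $\Delta_J$ at the placement $(v_1,\ldots,v_i,w_{i+1},\ldots,w_k)$.

Fix $i\ge1$. If $\omega$ is a placement which omits $b_i$, let $\partial(\omega,v)$ be the decrease of $\Delta_J$ caused by placing $b_i$ at $v$. By Lemma \ref{lem:local}, we have $0\le\partial(\omega,v)\le K$. Now let $\omega$ place $b_h$ at $v_h$ for $h<i$, and at $w_h$ for $h>i$. Then
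\begin{equation}\label{eq:hybrid}
H_i-H_{i-1}=\mathbb{E}\,\partial(\omega,w_i)-\mathbb{E}\,\partial(\omega,v_i).
\end{equation}

Let $\omega'$ be obtained from $\omega$ by deleting the elements $b_h$ with $i-r<h<i$. By Lemma \ref{lem:local}, we have $\partial(\omega,v)=\partial(\omega',v)$ unless $b_i$, placed at $v$, reaches a $J$-class which is also reached by a deleted element $b_h$. In that event, $v-v_h$ is congruent modulo $M/W_J$ to an integer of absolute value less than $K$. For a fixed $h$ and $v=w_i$, this has probability at most $2KW_J/M$. For $v=v_i$, it forces $W_J(b_i-b_h)\theta$ to lie within $KW_J/M$ of an integer. Since $b_i\ne b_h$, this too has probability at most $2KW_J/M$. So replacing $\omega$ by $\omega'$ changes the right-hand side of \eqref{eq:hybrid} by at most $4rK^2W_J/M$.

Now split $[0,1)$ into $b_i$ intervals of length $1/b_i$. Conditionally on $\theta$ lying in any one of them, $v_i$ is exactly uniform on $\mathbb{Z}/M\mathbb{Z}$. As a function of $\theta$, each $v_h$ has at most $Mb_h$ jumps. Hence the vector $(v_h:h\le i-r)$ is constant on all these intervals, except for a proportion at most
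$$
\frac{M}{b_i}\sum_{h\le i-r}b_h\le\frac{M}{n^3}.
$$
On each nonexceptional interval, $(\omega',v_i)$ and $(\omega',w_i)$ have the same conditional law. Therefore
$$
|H_i-H_{i-1}|\le\frac{4rK^2W_J}{M}+\frac{KM}{n^3}=O(n^{-3/4}\log n).
$$

Proposition \ref{prop:independent} gives $H_0\le2^{-J}\eta n\le2n^{7/8}$. Summing over $i$, we obtain
$$
\mathbb{E}\Delta_J(\pi_\theta)=H_k\le2n^{7/8}+O(n^{1/4}\log n)\le k_{J+1},
$$
and the proposition follows.
\end{proof}

We can now complete the proof of Theorem \ref{thm:finite}. Fix $\theta$ as in Proposition \ref{prop:dilation}, and put each element $a$ of $F':=F_0\cup\cdots\cup F_{J+1}$ at the residue $\lfloor M\theta a\rfloor\bmod M$. An element of $F_j$ may be moved by any multiple of $M/W_j$. We use these moves to occupy certain residues, called \emph{targets}.

In Case \ref{item:q}, the targets are the multiples of $L$ in $\mathbb{Z}/M\mathbb{Z}$; note that $L$ divides $M$. Since $M/W_0=4^Jm$ is coprime to $L$, each $0$-class contains exactly $W_0/L=L^2$ targets. Inside each $0$-class, we move as many elements of $F_0$ as possible to distinct targets. In Case \ref{item:D}, the targets are the residues $v$ with $U_0(\{v\})=1$, and the elements of $F_0$ are not moved. In both cases, $U_0(Q)$ targets remain unassigned in each $0$-class $Q$.

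For $j=1,\ldots,J$ in turn, and inside each $j$-class $Q$, we move as many elements of $F_j$ as possible to distinct unassigned targets. By induction, $U_j(Q)$ targets remain unassigned in $Q$. After step $J$, at most $k_{J+1}$ targets remain. We assign them to elements of $F_{J+1}$, which can be moved anywhere because $W_{J+1}=M$.

Every run of $L$ consecutive residues now contains the final position of some element. If $a\in F_j$ has been moved by $t(a)M/W_j$ and ends at $v$, then
$$
\theta a+\frac{t(a)}{W_j}\in\left[\frac vM,\frac{v+1}{M}\right)+\mathbb{Z}.
$$
So the covering hypothesis of Lemma \ref{lem:rotation} holds with $\delta=(L+1)/M$. Using also Lemma \ref{lem:levels}, \eqref{eq:M}, and $\sum_j\varepsilon_j\le2/L$, we get
$$
\kappa(F)\le n\,\tau(F')\le\frac{n(L+1)}{M}\,e^{2/L}
=(1+o(1))\,K\,\frac{(1+1/L)\,e^{2/L}}{1-61/L}.
$$
Since $L\ge101$, for large $n$ this is at most $K(1+c'/L)$, with $c'$ absolute. In Case \ref{item:q} we have $K=1$ and $L\ge q^{1/4}/2$. In Case \ref{item:D} the bound equals $L+c'$. This proves both items.

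\section{Proof of Theorem \ref{thm:exact}}

We glue coverings of consecutive intervals. Reductions of this kind are standard in the subject, cf.\ \cite{Ruzsa01, Ruzsa17}, and we prove the version that we need.

\begin{lem}\label{lem:gluing}
Let $A=\{a_1<a_2<\cdots\}\subseteq\mathbb{N}^+$ satisfy $a_{n+D}\ge2a_n$ for some $D\in\mathbb{N}^+$ and all large $n$. Put $\kappa_n:=\kappa(\{a_1,\ldots,a_n\})$, and suppose that $\kappa^\star:=\limsup_n\kappa_n$ is finite. Then $A$ has an additive complement $B$ with
$$
\limsup_{x\to\infty}\frac{A(x)B(x)}{x}\le\kappa^\star.
$$
\end{lem}

\begin{proof}
All intervals in this proof are intervals of integers. We first note that, for every nonempty finite $F\subseteq\mathbb{N}^+$ and every $T\in\mathbb{N}^+$,
\begin{equation}\label{eq:finiteT}
\tau(F,T)\le\tau(F)\,(T+\max F).
\end{equation}
Indeed, let $T'>T$ and let $X+F\supseteq[1,T']$ with $|X|=\tau(F,T')$. For $0\le s\le T'-T$, the translates of $F$ by $X\cap(s-\max F,s+T]$ cover $(s,s+T]$. Summing over $s$ gives $(T'-T+1)\,\tau(F,T)\le|X|\,(T+\max F)$, and \eqref{eq:finiteT} follows as $T'\to\infty$.

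Put $x_n:=n^3a_n$ and $I_n:=(x_n,x_{n+1}]$. Cover $I_n$ by the intervals $(s,s+na_n]$, where $s$ runs over the terms of $x_n,\,x_n+na_n,\,x_n+2na_n,\ldots$ which are less than $x_{n+1}$. By \eqref{eq:finiteT}, for each of them there is a set $X_{n,s}\subseteq(s-a_n,s+na_n]$ with
$$
(s,s+na_n]\subseteq X_{n,s}+A
\quad\text{and}\quad
|X_{n,s}|\le\kappa_n\left(1+\frac1n\right)a_n.
$$
The union $B$ of all the sets $X_{n,s}$ lies in $\mathbb{N}^+$ and is an additive complement of $A$.

Given a large $x$, let $m$ be the largest index with $x_m-a_m<x$. Then
\begin{equation}\label{eq:m}
(m^3-1)\,a_m<x\le x_{m+1}.
\end{equation}
The set $X_{n,s}$ can meet $[1,x]$ only if $n\le m$ and $s<x+a_n$. For a given $n$, this leaves at most $|I_n\cap[1,x]|/(na_n)+2$ values of $s$. Hence
$$
B(x)\le\sum_{n\le m}\kappa_n\left(1+\frac1n\right)\left(\frac{|I_n\cap[1,x]|}{n}+2a_n\right).
$$
By \eqref{eq:m}, the terms $2a_n$ contribute $O(ma_m)=o(x/m)$. Put $m':=m-\lceil\sqrt m\,\rceil$. The intervals $I_n$ with $n<m'$ have total length at most
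$$
x_{m'}\le m^3\,2^{-\lfloor\sqrt m/D\rfloor}a_m=o(x/m).
$$
The other intervals contribute at most $(\kappa^\star+o(1))\,x/m'$. So $B(x)\le(\kappa^\star+o(1))\,x/m$.

On the other hand, \eqref{eq:m} and the growth hypothesis give
$$
A(x)\le A\bigl((m+1)^3a_{m+1}\bigr)\le m+O(\log m).
$$
Multiplying the two bounds proves the lemma.
\end{proof}

Discarding elements cannot decrease the covering density. Therefore, in the above notation,
\begin{equation}\label{eq:tail}
\kappa_n\le\frac{n}{n-h}\,\kappa(\{a_{h+1},\ldots,a_n\})
\qquad\text{for all }0\le h<n.
\end{equation}

Suppose now that $a_{n+1}/a_n\to\infty$. Given $q\ge2$, choose $h$ such that $a_{i+1}\ge qa_i$ for all $i>h$. By \eqref{eq:tail} and Theorem \ref{thm:finite}\ref{item:q}, we have $\limsup_n\kappa_n\le1+cq^{-1/4}$. Since $q$ is arbitrary, $\kappa^\star=1$. Lemma \ref{lem:gluing} then gives an additive complement $B$ with $\limsup_xA(x)B(x)/x\le1$, and $B$ is exact by \eqref{eq:trivial}.

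\section{Proof of Theorem \ref{thm:economic}}

Choose $h$ such that $a_{i+D}\ge2a_i$ for all $i>h$. By \eqref{eq:tail} and Theorem \ref{thm:finite}\ref{item:D},
$$
\limsup_{n\to\infty}\kappa(\{a_1,\ldots,a_n\})\le\log D+2\log\log D+c.
$$
It remains to apply Lemma \ref{lem:gluing}.

\section{Proof of Theorem \ref{thm:sharp}}

By \eqref{eq:newman}, for large $D$ there is a set $E\subseteq\mathbb{N}^+$ with $|E|=D$ and $\kappa(E)\ge(1-\varepsilon)\log D$. Define
$$
S:=\{m!:m>\max E\}
\quad\text{and}\quad
A:=S+E.
$$
Each block $m!+E$ lies between $m!$ and $(m+1)!$. Hence $A(x)\ge D\,(S(x)-1)$. Moreover, if $a_n=m!+e$ with $e\in E$, then $a_{n+D}=(m+1)!+e$, so that $a_{n+D}/a_n\to\infty$.

Let $B$ be an additive complement of $A$. The translates of $E$ by the elements of $(B+S)\cap[1,x]$ cover all but $O(1)$ of the integers in $[1,x]$. There are at most $B(x)S(x)$ such translates, and so
$$
B(x)S(x)\ge(\tau(E)-o(1))\,x.
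$$
Since $S(x)\to\infty$, we conclude that
$$
\liminf_{x\to\infty}\frac{A(x)B(x)}{x}\ge D\,\tau(E)=\kappa(E)\ge(1-\varepsilon)\log D.
$$

\begin{thebibliography}{99}

\bibitem{BJR}
B.~Bollob\'as, S.~Janson, and O.~Riordan, \emph{On covering by translates of a set}, Random Structures Algorithms \textbf{38} (2011), 33--67.

\bibitem{BLM}
S.~Boucheron, G.~Lugosi, and P.~Massart, \emph{Concentration inequalities}, Oxford University Press, Oxford, 2013.

\bibitem{Danzer}
L.~Danzer, \emph{\"Uber eine Frage von G.~Hanani aus der additiven Zahlentheorie}, J. Reine Angew. Math. \textbf{214/215} (1964), 392--394.

\bibitem{Erdos}
P.~Erd\H{o}s, \emph{Some results on additive number theory}, Proc. Amer. Math. Soc. \textbf{5} (1954), 847--853.

\bibitem{FangSandor}
J.-H.~Fang and C.~S\'andor, \emph{Additive completion of thin sets}, arXiv:2209.08509.

\bibitem{KissSandor}
S.~Z.~Kiss and C.~S\'andor, \emph{On a problem of Chen and Fang related to infinite additive complements}, arXiv:2012.09675.

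\bibitem{Lorentz}
G.~G.~Lorentz, \emph{On a problem of additive number theory}, Proc. Amer. Math. Soc. \textbf{5} (1954), 838--841.

\bibitem{Nark}
W.~Narkiewicz, \emph{Remarks on a conjecture of Hanani in additive number theory}, Colloq. Math. \textbf{7} (1959/60), 161--165.

\bibitem{Newman}
D.~J.~Newman, \emph{Complements of finite sets of integers}, Michigan Math. J. \textbf{14} (1967), 481--486.

\bibitem{PeresYang}
Y.~Peres and B.~Yang, \emph{Maximal gaps for dilated lacunary integer sequences}, arXiv:2606.28860.

\bibitem{Ruzsa72}
I.~Z.~Ruzsa, \emph{On a problem of P.~Erd\H{o}s}, Canad. Math. Bull. \textbf{15} (1972), 309--310.

\bibitem{Ruzsa96}
I.~Z.~Ruzsa, \emph{An asymptotically exact additive completion}, Studia Sci. Math. Hungar. \textbf{32} (1996), 51--57.

\bibitem{Ruzsa01}
I.~Z.~Ruzsa, \emph{Additive completion of lacunary sequences}, Combinatorica \textbf{21} (2001), 279--291.

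\bibitem{Ruzsa17}
I.~Z.~Ruzsa, \emph{Exact additive complements}, Q. J. Math. \textbf{68} (2017), 227--235.

\bibitem{SarSze}
A.~S\'ark\"ozy and E.~Szemer\'edi, \emph{On a problem in additive number theory}, Acta Math. Hungar. \textbf{64} (1994), 237--245.

\end{thebibliography}

\end{document}
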